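\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cw}[1]{\mathrm{CW}(#1)}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\join}{\lor}
\newcommand{\meet}{\land}

\title{Matroids of Cyclic Width Three Are Gammoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The cyclic width of a matroid is the largest number of pairwise
  incomparable cyclic flats that it has.  Bonin and de Mier asked in
  2005 whether every matroid of cyclic width at most three is a
  gammoid, or is at least base-orderable.  We prove that every such
  matroid is a gammoid.  More generally, a matroid is a gammoid whenever
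  its cyclic flats, apart from those in two chains, form a laminar
  family.  The digraph is given explicitly by the rank function.  We
  also treat their problem of characterizing the lattices of sets that
  occur as lattices of cyclic flats: we show that recognizing these
  lattices is NP-complete.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}


The \emph{cyclic flats} of a matroid $M$ are the flats $F$ for which
$M|F$ has no isthmuses.  They form a lattice $\mc{Z}(M)$ under
inclusion, and $M$ can be recovered from its ground set, these flats,
and their ranks.  Bonin and de Mier~\cite{bdm} proposed measuring the
complexity of $M$ by its \emph{cyclic width}, the size of a largest
antichain in $\mc{Z}(M)$.  They showed that the class $\cw{k}$ of
matroids of cyclic width at most $k$ is closed under minors and
duality, that $\cw{1}$ consists of the nested matroids, and that all
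members of $\cw{2}$ are transversal.

Cyclic width four already allows $M(K_4)$, which is neither a gammoid
nor base-orderable.  Bonin and de Mier asked whether all matroids in the
intermediate class $\cw{3}$ are gammoids and, failing that, whether they
are base-orderable.  They obtained the first conclusion for binary and
ternary matroids and the second in rank three, in each case from a list
of excluded minors.  No such list is available in general: both
properties have infinitely many excluded minors~\cite{bs}.  Cyclic width
continues to be studied (see~\cite{kmm}), but to our knowledge both
questions have remained open, and it was not known whether the matroids
in $\cw{3}$ are representable over any field.  This paper answers both
questions affirmatively.

In Section~\ref{sec:gammoid} we associate a gammoid with any matroid,
any two chains of subsets of its ground set, and any laminar family.  In
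Section~\ref{sec:cuts} we show that the cuts of the underlying digraph
give rank inequalities, among them a form of Ingleton's, that hold in
representable matroids.  We also identify some of these inequalities
that hold in all matroids.  Section~\ref{sec:main} contains the main
result, Theorem~\ref{thm:main}, which is proved by an induction that
uses representations of restrictions to replace an arbitrary cut by one
of the latter kind.  In Section~\ref{sec:np} we turn to the problem,
also from~\cite{bdm}, of characterizing the families of sets that have
the form $\mc{Z}(M)$, and we prove that recognizing them is
NP-complete.  Section~\ref{sec:open} lists some questions that we have
not settled.

Theorem~\ref{thm:main} includes Finkelstein's theorem that laminar
matroids are gammoids~\cite{fink} (see also~\cite{fo}).  Three chains
are known to be a borderline case for subspaces as well.  Shapiro,
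Shapiro, and Vainshtein~\cite{ssv} analyzed triples of flags by
following the relative position of two of them along the third, and
Ardila and Billey~\cite{ab} showed that the lines determined by three
generic flags form a cotransversal matroid.  Our construction is in the
spirit of these results, although we do not use them.  The difficulty
here is that no vector space is given.

Undefined terms are as in~\cite{oxley}.  A set $X$ of vertices of a
digraph is \emph{linked} to a set $N$ if there are $|X|$ vertex-disjoint
directed paths from $X$ to $N$.  The subsets of a fixed set of vertices
that are linked to $N$ are the independent sets of a matroid, and the
matroids that arise in this way are the \emph{gammoids}.  A family of
sets is \emph{laminar} if any two of its members are disjoint or
comparable.  An \emph{ideal} of an ordered set is a (possibly empty)
subset that is closed downward.  We write $[n]$ for $\{1,2,\ldots,n\}$.


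\section{A Gammoid from Two Chains and a Laminar Family}
\label{sec:gammoid}


Let $M$ be a matroid with rank function $r$ on a nonempty set $E$.  A
\emph{scaffold} $\mc{S}$ on $E$ consists of two sequences
$$\emptyset=A_0\subseteq A_1\subseteq\cdots\subseteq A_p=E
\qquad\text{and}\qquad
\emptyset=B_0\subseteq B_1\subseteq\cdots\subseteq B_q=E$$
and a laminar family $\mc{C}$ of nonempty subsets of $E$ with
$E\in\mc{C}$.  All of these sets are called \emph{members} of $\mc{S}$.
We say that $\mc{S}$ \emph{covers} $M$ if the closure of each circuit of
$M$ is a member of $\mc{S}$.  For $e\in E$, let $C(e)$ be the least set
in $\mc{C}$ that contains $e$.  For $C\in\mc{C}-\{E\}$, let $C^+$ be the
least set in $\mc{C}$ that properly contains $C$.

Order $P=[p]\times[q]$ componentwise.  The \emph{position} $\pi(e)$ of
$e\in E$ is the least $(i,j)\in P$ with $e\in A_i\cap B_j$.  For
$0\leq i\leq p$ and $0\leq j\leq q$, the ideal
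$$L_{ij}=\{(i',j')\in P\,:\, i'\leq i \text{ or } j'\leq j\}$$
is called a \emph{hook}.  For a hook $L$, set
$U_L=\{e\in E:\pi(e)\in L\}$; thus $U_L=A_i\cup B_j$ when $L=L_{ij}$.  A
union of two hooks is a hook.  Since the complement of $L_{i-1,j-1}$ is
$\{x\in P:x\geq (i,j)\}$, each ideal of $P$ is the intersection of the
hooks that contain it.

For $S\subseteq E$, set $f_S(i,j)=r\bigl(S\cap(A_i\cup B_j)\bigr)$, and
for $(i,j)\in P$ define
$$w_S(i,j)=f_S(i,j-1)+f_S(i-1,j)-f_S(i,j)-f_S(i-1,j-1).$$
This integer is nonnegative since $r$ is submodular and monotone.  For
$J\subseteq P$, let $w_S(J)$ be the sum of $w_S$ over $J$.

\begin{lemma}\label{lem:w}
  \emph{(i)} \ If $L$ is a hook, then $w_S(L)=r(S\cap U_L)$.\\
  \emph{(ii)} \ If $J$ is an ideal of $P$ and $S\subseteq S'$, then
  $w_S(J)\leq w_{S'}(J)$.
\end{lemma}

\begin{proof}
  The sum $w_S(P-L_{ij})$ telescopes to
  $$f_S(p,j)+f_S(i,q)-f_S(p,q)-f_S(i,j)=r(S)-f_S(i,j).$$
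  The case $i=j=0$ gives $w_S(P)=r(S)$, and statement (i) follows.

  For statement (ii), we may assume that $J\neq P$ and $S'=S\cup e$.
  List the minimal points of $P-J$ as $x_0,x_1,\ldots,x_n$ with the
  first coordinates increasing, and so with the second coordinates
  decreasing.  Let $L^t$ be the hook $\{x\in P:x\not\geq x_t\}$.  For
  $x\in P$, the indices $t$ with $x\notin L^t$ form an interval, and
  this interval is empty exactly when $x\in J$.  Therefore
  \begin{equation}\label{eq:stair}
    w_S(J)=\sum_{t=0}^n w_S(L^t)-\sum_{t=1}^n w_S(L^{t-1}\cup L^t).
  \end{equation}
  By (i), when $e$ is added to $S$, the term for a hook $L$ goes up by
  one if $e\in U_L$ and $e\notin\cl(S\cap U_L)$, and otherwise it is
  unchanged.

  Choose $t_0$ with $\pi(e)\notin L^{t_0}$, or take $t_0=0$ if there is
  no such index.  For $t\in[n]$, let $t'$ be whichever of $t-1$ and $t$
  is farther from $t_0$.  The map $t\mapsto t'$ is injective, and by the
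  interval property, if $\pi(e)\in L^{t-1}\cup L^t$, then
  $\pi(e)\in L^{t'}$.  Hence if the term for $L^{t-1}\cup L^t$ in
  Eqn.~(\ref{eq:stair}) goes up, so does the term for $L^{t'}$.  This
  proves (ii).
\end{proof}

Since $[i]\times[j]=L_{i0}\cap L_{0j}$ and $L_{ij}=L_{i0}\cup L_{0j}$,
statement (i) gives
\begin{equation}\label{eq:box}
  w_S([i]\times[j])=r(S\cap A_i)+r(S\cap B_j)
  -r\bigl(S\cap(A_i\cup B_j)\bigr).
\end{equation}

We now define an acyclic digraph.  For each $C\in\mc{C}$, take a set
$N_C$ of new vertices, each with a position $\pi(v)\in P$, so that
exactly $w_C(i,j)$ of them have position $(i,j)$.  Thus $|N_C|=r(C)$.
The vertex set is the disjoint union of $E$ and the sets $N_C$.  Say
that an element $e\in E$ \emph{feeds} $C(e)$ and that, for $C\neq E$,
each vertex in $N_C$ \emph{feeds} $C^+$.  If $v$ feeds $C$, then there
is an arc from $v$ to each $u\in N_C$ with $\pi(u)\leq\pi(v)$.  There
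are no other arcs.  From now on, ``linked'' means linked to $N_E$.  Let
$\Gamma(M,\mc{S})$ be the gammoid on $E$ whose independent sets are the
linked subsets of $E$.

\begin{lemma}\label{lem:easy}
  If $\mc{S}$ covers $M$, then each linked subset of $E$ is independent
  in $M$.
\end{lemma}

\begin{proof}
  Positions weakly decrease along paths, so a path from $A_i$ to $N_E$
  ends at a vertex with position in $L_{i0}$.  By
  Lemma~\ref{lem:w}, there are $r(A_i)$ such vertices in $N_E$.  The
  same argument applies to $B_j$.  For $C\in\mc{C}$, each path from $C$
  to $N_E$ meets $N_C$.  Thus a linked set $X$ satisfies
  $|X\cap F|\leq r(F)$ for every member $F$ of $\mc{S}$.  If $X$
  contained a circuit, then the closure of that circuit would violate
  this inequality.
\end{proof}

The converse is the real issue, and we approach it through Menger's
theorem.  A \emph{cut} of $\mc{S}$ is a family $I=(I_C:C\in\mc{C})$ of
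ideals of $P$ such that $I_{C^+}\subseteq I_C$ for all $C\neq E$.  Set
$$\val(I)=w_E(I_E)+\sum_{C\in\mc{C}-\{E\}}
\bigl(w_C(I_C)-w_C(I_{C^+})\bigr)$$
and
$$\cov(I)=\{e\in E\,:\,\pi(e)\in I_{C(e)}\}.$$
For an ideal $J$, let $N_E(J)$ be the set of vertices of $N_E$ whose
positions are in $J$.

\begin{lemma}\label{lem:menger}
  For each set $X\subseteq E$ and ideal $J$ of $P$, there is a cut $I$
  with $J\subseteq I_E$ for which $X\cup N_E(J)$ has a linked subset of
  size at least $\val(I)+|X-\cov(I)|$.
\end{lemma}

\begin{proof}
  By Menger's theorem, there is a set $T$ of vertices that meets every
  path from $X\cup N_E(J)$ to $N_E$ and whose size is that of a largest
  linked subset of $X\cup N_E(J)$.  Let $R$ be the set of vertices that
  can be reached from $X\cup N_E(J)$ by paths that avoid $T$.  Thus
  $R\cap N_E=\emptyset$.  Let $G_C$ be the ideal generated by the
  positions of the vertices in $R$ that feed $C$, together with $J$ if
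  $C=E$.  Let $I_C$ be the union of the ideals $G_{C'}$ over all
  $C'\in\mc{C}$ with $C\subseteq C'$.  Then $I$ is a cut and
  $J\subseteq I_E$.

  A vertex of $N_C$ with position in $G_C$ lies in $R\cup T$.  If it is
  in $R$, then $C\neq E$ and its position is in $G_{C^+}$.  Since
  $I_E=G_E$ and $I_C-I_{C^+}\subseteq G_C-G_{C^+}$, the set $T$ contains
  at least $\val(I)$ vertices outside $E$.  Also
  $X-T\subseteq R\cap E\subseteq\cov(I)$, so $T$ contains $X-\cov(I)$.
\end{proof}


\section{Cuts and Rank Inequalities}\label{sec:cuts}


Lemma~\ref{lem:menger} leads us to consider, for each cut $I$, the
inequality
\begin{equation}\label{eq:cut}
  r\bigl(\cov(I)\bigr)\leq \val(I).
\end{equation}
We first show that it holds when $M$ is representable.  Fix a
representation of $M$, and let $\spn{S}$ be the span of the vectors that
represent the elements of $S$.  For an ideal $J$, set
$$V_S(J)=\sum_{(i,j)\in J}\spn{S\cap A_i}\cap\spn{S\cap B_j}.$$
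This subspace grows with both $S$ and $J$, and $V_S(L)=\spn{S\cap U_L}$
for each hook $L$.

\begin{lemma}\label{lem:linear}
  In any representation of $M$, we have $\dim V_S(J)=w_S(J)$ for each
  set $S\subseteq E$ and ideal $J$.  Furthermore, each cut $I$ satisfies
  $$\dim\bigl(\spn{\cov(I)}+V_E(I_E)\bigr)\leq\val(I).$$
\end{lemma}

\begin{proof}
  Recall that for any two chains of subspaces of a finite-dimensional
  vector space, there is a basis such that every subspace in either
  chain is spanned by part of that basis.  Take such a basis of
  $\spn{S}$ for the chains $(\spn{S\cap A_i})$ and $(\spn{S\cap B_j})$.
  Assign to each basis vector the least $(i,j)$ for which it lies in
  $\spn{S\cap A_i}\cap\spn{S\cap B_j}$.  The vectors assigned to an
  ideal $J$ form a basis of $V_S(J)$.  In particular, $f_S(i,j)$ vectors
  are assigned to $L_{ij}$, so $w_S(i,j)$ vectors are assigned to
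  $(i,j)$.  The first assertion follows.

  The subspace $\sum_{C\in\mc{C}}V_C(I_C)$ contains both $\spn{\cov(I)}$
  and $V_E(I_E)$.  Form this sum one term at a time, starting with $E$
  and taking $C^+$ before $C$.  The subspace $V_C(I_{C^+})$ lies in both
  $V_C(I_C)$ and $V_{C^+}(I_{C^+})$, so the term for $C$ raises the
  dimension by at most $w_C(I_C)-w_C(I_{C^+})$.
\end{proof}

A generic representation of the gammoid gives a bound in the opposite
direction.

\begin{lemma}\label{lem:generic}
  If $M=\Gamma(M,\mc{S})$, then $M$ has a real representation with the
  following property.  For each set $X\subseteq E$ and all $s,t$ with
  $0\leq s\leq p$ and $0\leq t\leq q$, there is a cut $I$ with
  $[s]\times[t]\subseteq I_E$ and
  $$\dim\bigl(\spn{X}+(\spn{A_s}\cap\spn{B_t})\bigr)
  \geq\val(I)+|X-\cov(I)|.$$
\end{lemma}

\begin{proof}
  Give the arcs algebraically independent real weights, and let the
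  weight of a path be the product of the weights of its arcs.  Assign to
  each vertex $v$ the vector in $\mathbb{R}^{N_E}$ whose $u$-coordinate
  is the total weight of the paths from $v$ to $u$.  By Lindstr\"om's
  lemma~\cite{lindstrom}, the vectors assigned to a set of vertices are
  linearly independent if and only if that set is linked.  In
  particular, those assigned to $E$ represent $M$.

  The vertices in $N_E$ receive the standard basis vectors.  The vectors
  for $A_s$ lie in the span of those for $N_E(L_{s0})$.  That span has
  dimension $r(A_s)$, so it equals $\spn{A_s}$.  Likewise $\spn{B_t}$ is
  spanned by the vectors for $N_E(L_{0t})$.  Hence
  $\spn{A_s}\cap\spn{B_t}$ is spanned by the vectors for
  $N_E([s]\times[t])$, and Lemma~\ref{lem:menger} completes the proof.
\end{proof}

\begin{thm}\label{thm:equiv}
  If $\mc{S}$ covers $M$, then the following statements are equivalent:
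  \begin{itemize}
  \item[(a)] $M=\Gamma(M,\mc{S})$,
  \item[(b)] $M$ is representable over some field,
  \item[(c)] inequality~\emph{(\ref{eq:cut})} holds for every cut of
    $\mc{S}$.
  \end{itemize}
\end{thm}

\begin{proof}
  Lemma~\ref{lem:generic} shows that (a) implies (b), and
  Lemma~\ref{lem:linear} shows that (b) implies (c).  Assume (c).  If
  $X$ is independent in $M$, then $\val(I)+|X-\cov(I)|\geq|X|$ for every
  cut $I$, so $X$ is linked by Lemma~\ref{lem:menger} with
  $J=\emptyset$.  With Lemma~\ref{lem:easy}, this gives (a).
\end{proof}

Inequality~(\ref{eq:cut}) is not a consequence of the matroid axioms.
Let the V\'amos matroid consist of the pairs
$\ell_1,\ell_2,\ell_3,\ell_4$, where $\ell_3\cup\ell_4$ is a basis and
the other five unions of two pairs have rank three.  Take $p=q=3$ and
$\mc{C}=\{C,E\}$, with
$$A_1=\ell_1\cup\ell_4,\quad A_2=A_1\cup\ell_3,\quad
B_1=\ell_2\cup\ell_4,\quad B_2=B_1\cup\ell_3,\quad C=E-\ell_4.$$
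For the cut with $I_E=\{(1,1)\}$ and $I_C=[2]\times[2]$,
Eqn.~(\ref{eq:box}) gives $\val(I)=2+(2-1)=3$, while $\cov(I)$ is the
basis $\ell_3\cup\ell_4$.  This is the familiar failure of Ingleton's
inequality~\cite{ingrep}.

We next single out some cuts for which such a failure is impossible.
Call a cut $I$ \emph{shallow} if $[p-1]\times[q-1]\subseteq I_E$.

\begin{lemma}\label{lem:shallow}
  For every matroid and every scaffold, each shallow cut satisfies
  inequality~\emph{(\ref{eq:cut})}.
\end{lemma}

\begin{proof}
  Let $I$ be a shallow cut and set $D=A_{p-1}\cup B_{q-1}$.  If
  $I_C\neq P$, then $I_C=L_{p-1,j}\cap L_{i,q-1}$ for unique $i<p$ and
  $j<q$, and the union of these two hooks is $L_{p-1,q-1}$.  In this
  case set $A^C=A_{p-1}\cup B_j$, $B^C=A_i\cup B_{q-1}$, and
  $\varepsilon_C=0$.  If $I_C=P$, set $A^C=B^C=D$ and $\varepsilon_C=1$.
  In both cases, Lemma~\ref{lem:w} gives
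  $$w_S(I_C)=r(S\cap A^C)+r(S\cap B^C)-r(S\cap D)
  +\varepsilon_C\bigl(r(S)-r(S\cap D)\bigr)$$
  for all $S\subseteq E$.  Since $I_{C^+}\subseteq I_C$, we have
  $A^{C^+}\subseteq A^C$, $B^{C^+}\subseteq B^C$, and
  $\varepsilon_{C^+}\leq\varepsilon_C$.  Let $\mc{M}$ consist of the
  maximal sets $C\in\mc{C}$ with $\varepsilon_C=1$.  Then
  \begin{equation}\label{eq:shallow}
    \val(I)=\alpha+\beta-r(D)
    +\sum_{C\in\mc{M}}\bigl(r(C)-r(C\cap D)\bigr),
  \end{equation}
  where
  $$\alpha=r(A^E)+\sum_{C\in\mc{C}-\{E\}}
  \bigl(r(C\cap A^C)-r(C\cap A^{C^+})\bigr)$$
  and $\beta$ is defined in the same way from the sets $B^C$.

  Set $A^*=\bigcup_{C\in\mc{C}}(C\cap A^C)$ and
  $B^*=\bigcup_{C\in\mc{C}}(C\cap B^C)$.  Form $A^*$ one term at a time,
  starting with $E$ and taking $C^+$ before $C$.  When $C\cap A^C$ is
  added, its subset $C\cap A^{C^+}$ is already present, so by
  submodularity the rank goes up by at most
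  $r(C\cap A^C)-r(C\cap A^{C^+})$.  Thus $\alpha\geq r(A^*)$, and
  similarly $\beta\geq r(B^*)$.  Now $A^*\cup B^*=D$.  Also, each
  $e\in\cov(I)\cap D$ lies in both $A^{C(e)}$ and $B^{C(e)}$, and hence
  in $A^*\cap B^*$.  Therefore
  $$\alpha+\beta-r(D)\geq r(A^*\cap B^*)\geq r\bigl(\cov(I)\cap D\bigr).$$

  The elements outside $D$ have position $(p,q)$, so $\cov(I)$ is the
  union of $\cov(I)\cap D$ and the sets in $\mc{M}$.  For $C\in\mc{M}$
  we have $C\cap D\subseteq\cov(I)\cap D$, so adjoining $C$ raises the
  rank by at most $r(C)-r(C\cap D)$.  Inequality~(\ref{eq:cut}) now
  follows from Eqn.~(\ref{eq:shallow}).
\end{proof}


\section{Cyclic Width Three}\label{sec:main}


For $Z\in\mc{C}$, let $\mc{S}|Z$ be the scaffold on $Z$ that consists of
the sequences $(A_i\cap Z)$ and $(B_j\cap Z)$ and the family
$\{C\in\mc{C}:C\subseteq Z\}$.  Passing from $(M,\mc{S})$ to
$(M|Z,\mc{S}|Z)$ does not change $P$, the positions of the elements of
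$Z$, or the functions $w_S$ with $S\subseteq Z$.  Let $\mc{D}$ be the
(possibly empty) family of maximal sets in $\mc{C}-\{E\}$; these sets
are pairwise disjoint.  A cut $I$ of $\mc{S}$ amounts to an ideal $I_E$
together with, for each $Z\in\mc{D}$, a cut $I^Z$ of $\mc{S}|Z$ whose
ideal at $Z$ contains $I_E$.  In these terms,
\begin{equation}\label{eq:split}
  \val(I)=w_E(I_E)+\sum_{Z\in\mc{D}}\bigl(\val(I^Z)-w_Z(I_E)\bigr).
\end{equation}

We can now prove the main result.  Its second hypothesis lets us replace
the ideal $I_E$ by a rectangle.  Induction provides representations of
the restrictions $M|Z$, and through them we pass to a coarser scaffold in
which any cut that contains this rectangle is shallow.

\begin{thm}\label{thm:main}
  Let $M$ be a loopless matroid.  Let $\mc{A}$ and $\mc{B}$ be chains of
  flats of $M$, and let $\mc{C}$ be a laminar family of flats of $M$.
  If $\mc{A}\cup\mc{B}\cup\mc{C}$ contains
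  \begin{itemize}
  \item[(1)] the closure of each circuit of $M$, and
  \item[(2)] the flat $\cl(A\cup B)$ for all $A\in\mc{A}$ and
    $B\in\mc{B}$,
  \end{itemize}
  then $M$ is a gammoid.
\end{thm}

\begin{proof}
  We use induction on the size of the ground set $E$, which we may
  assume is nonempty.  Adjoining $\emptyset$ and $E$ to both chains,
  adjoining $E$ to $\mc{C}$, and removing $\emptyset$ from $\mc{C}$
  preserves the hypotheses.  After doing so, we have a scaffold $\mc{S}$
  that covers $M$.  Let $I$ be a cut of $\mc{S}$ and let $X$ be an
  independent subset of $\cov(I)$.  By Theorem~\ref{thm:equiv}, it
  suffices to show that $\val(I)\geq|X|$.

  Set $J=I_E$ and $Y=X-\bigcup\mc{D}$.  The positions of the elements of
  $Y$ are in $J$, so $Y\subseteq U_L$ for each hook $L$ that contains
  $J$.

  Each $Z\in\mc{D}$ is a flat, so $M|Z$ satisfies the hypotheses of the
  theorem with respect to the sets in $\mc{A}$, $\mc{B}$, and $\mc{C}$
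  that are contained in $Z$.  By induction, $M|Z$ is a gammoid and hence
  is representable.  Given a representation of $M|Z$ and a subspace $W$
  of $\spn{Z}$, set
  $$\rho_Z(W)=\dim\bigl(\spn{X\cap Z}+W\bigr)-\dim W.$$
  This is the dimension of the image of $\spn{X\cap Z}$ in $\spn{Z}/W$,
  so it weakly decreases as $W$ grows.

\begin{quote}
  {\bf (\ref{thm:main}.1)} For any choice of representations of the
  matroids $M|Z$ with $Z\in\mc{D}$,
  $$\val(I)\geq w_E(J)+\sum_{Z\in\mc{D}}\rho_Z\bigl(V_Z(J)\bigr).$$
\end{quote}

\begin{proof}[Proof of (\ref{thm:main}.1)]
  We have $X\cap Z\subseteq\cov(I^Z)$ and $J\subseteq I_Z$.  Thus
  Lemma~\ref{lem:linear}, applied to $M|Z$, gives
  $\val(I^Z)-w_Z(J)\geq\rho_Z(V_Z(J))$.  Now use Eqn.~(\ref{eq:split}).
\end{proof}

  Suppose first that $U_L\subseteq Z_1$ for some hook $L\supseteq J$ and
  some $Z_1\in\mc{D}$.  Then $Y=\emptyset$.  For $Z\in\mc{D}-\{Z_1\}$,
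  we have $V_Z(J)\subseteq\spn{Z\cap U_L}=0$, so
  $\rho_Z(V_Z(J))=|X\cap Z|$.  Also
  $\rho_{Z_1}(V_{Z_1}(J))\geq|X\cap Z_1|-w_{Z_1}(J)$.  By
  (\ref{thm:main}.1) and Lemma~\ref{lem:w}(ii),
  $$\val(I)\geq w_E(J)-w_{Z_1}(J)+|X|\geq|X|,$$
  as required.

  We may therefore assume that no flat in the family
  $$\mc{F}=\{\cl(U_L)\,:\,L\text{ is a hook and }J\subseteq L\}$$
  is contained in a set in $\mc{D}$.  Hypothesis~(2) then gives
  $\mc{F}\subseteq\mc{A}\cup\mc{B}$.  Since $P$ is a hook, $E$ is in
  $\mc{F}$.  Let $A_s$ be the least set in $\mc{F}\cap\mc{A}$, let $B_t$
  be the least set in $\mc{F}\cap\mc{B}$, and set $Q=[s]\times[t]$.
  Every flat in $\mc{F}$ contains $A_s$ or $B_t$.  Also
  $Y\subseteq A_s\cap B_t$.

\begin{quote}
  {\bf (\ref{thm:main}.2)} For any choice of representations of the
  matroids $M|Z$ with $Z\in\mc{D}$,
  $$\val(I)\geq w_E(Q)+\sum_{Z\in\mc{D}}\rho_Z(W_Z),$$
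  where $W_Z=\spn{Z\cap A_s}\cap\spn{Z\cap B_t}$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:main}.2)]
  Let $L$ be a hook that contains $J$.  If $A_s\subseteq\cl(U_L)$, then
  $$w_E(L\cup L_{s0})=r(U_L\cup A_s)=r(U_L)=w_E(L),$$
  so $w_E$ vanishes on $L_{s0}-L$ and hence on $Q-L$.  Otherwise
  $B_t\subseteq\cl(U_L)$, and the same conclusion follows by symmetry.
  Since $J$ is the intersection of these hooks, $w_E$ vanishes on $Q-J$.
  Thus $w_E(J)\geq w_E(Q)$.

  Some hook $L\supseteq J$ has $U_L\subseteq A_s$, so
  $V_Z(J)\subseteq V_Z(L)\subseteq\spn{Z\cap A_s}$.  Likewise
  $V_Z(J)\subseteq\spn{Z\cap B_t}$.  Hence
  $\rho_Z(V_Z(J))\geq\rho_Z(W_Z)$, and the claim follows from
  (\ref{thm:main}.1).
\end{proof}

  It remains to choose the representations well.  Let $\mc{S}'$ be the
  scaffold on $E$ that consists of $\mc{C}$ and the sequences
  $$A_0,A_1,\ldots,A_s,E\qquad\text{and}\qquad B_0,B_1,\ldots,B_t,E.$$
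  Its positions form the set $[s+1]\times[t+1]$.  By
  Eqn.~(\ref{eq:box}), each number $w_S(Q)$ is the same for $\mc{S}'$ as
  for $\mc{S}$.  Although $\mc{S}'$ need not cover $M$, it covers the
  restrictions that we need.

\begin{quote}
  {\bf (\ref{thm:main}.3)} For each $Z\in\mc{D}$, we have
  $M|Z=\Gamma(M|Z,\mc{S}'|Z)$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:main}.3)]
  The closure of a circuit of $M|Z$ is a member of $\mc{S}$ that is
  contained in $Z$.  If it is $A_i$, then $i<s$ since
  $A_s\not\subseteq Z$.  Similarly, if it is $B_j$, then $j<t$.  In all
  cases it is a member of $\mc{S}'|Z$, so this scaffold covers $M|Z$.
  Since $M|Z$ is representable, Theorem~\ref{thm:equiv} applies.
\end{proof}

  By (\ref{thm:main}.3), we may take the representation of $M|Z$ that
  Lemma~\ref{lem:generic} provides for $\mc{S}'|Z$.  Since
  $\dim W_Z=w_Z(Q)$, that lemma yields a cut $K^Z$ of $\mc{S}'|Z$, whose
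  ideal at $Z$ contains $Q$, such that
  $$\rho_Z(W_Z)\geq\val(K^Z)-w_Z(Q)+|(X\cap Z)-\cov(K^Z)|.$$
  The cuts $K^Z$, together with the ideal $K_E=Q$, form a cut $K$ of
  $\mc{S}'$.  This cut is shallow, and $Y\subseteq\cov(K)$.  By
  (\ref{thm:main}.2), Eqn.~(\ref{eq:split}) for $K$, and
  Lemma~\ref{lem:shallow},
  $$\val(I)\geq\val(K)+|X-\cov(K)|
  \geq r\bigl(\cov(K)\bigr)+|X-\cov(K)|\geq|X|.$$
  This completes the induction.
\end{proof}

Both hypotheses of Theorem~\ref{thm:main} are automatic when the three
families together make up the lattice of cyclic flats.

\begin{cor}\label{cor:laminar}
  If $\mc{Z}(M)$ is the union of two chains and a laminar family, then
  $M$ is a gammoid.
\end{cor}

\begin{proof}
  Deleting the loops of $M$ just removes them from every cyclic flat,
  and adjoining loops to a gammoid yields a gammoid, so we may assume
  that $M$ is loopless.  The closure of a circuit is a cyclic flat, and
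  so is the closure of the union of two cyclic flats.  Thus
  Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thm}\label{thm:cw3}
  Every matroid in $\cw{3}$ is a gammoid.  In particular, it is strongly
  base-orderable and it is representable over all sufficiently large
  fields.
\end{thm}

\begin{proof}
  By Dilworth's chain decomposition theorem~\cite{dilworth}, a lattice
  of width at most three is a union of three chains.  A chain is a
  laminar family, so Corollary~\ref{cor:laminar} gives the first
  assertion.  The other two properties hold for all gammoids
  (see~\cite{ingleton,oxley}).
\end{proof}

Since $M(K_4)$ is in $\cw{4}$, the class $\cw{k}$ consists of gammoids
if and only if $k\leq3$.  The same example shows that a third chain
cannot be allowed in Corollary~\ref{cor:laminar}.

These results are constructive.  By Theorems~\ref{thm:equiv}
and~\ref{thm:cw3}, any three chains whose union is $\mc{Z}(M)$ give a
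scaffold $\mc{S}$ with $M=\Gamma(M,\mc{S})$.  The digraph is acyclic, it
has $|E|+\sum_{C\in\mc{C}}r(C)$ vertices, and it is determined by the
chains and the ranks of the sets $C\cap(A_i\cup B_j)$.  If
$M\in\cw{2}$, then we may take $\mc{C}=\{E\}$, so the digraph is
bipartite.  This gives an explicit presentation of $M$ as a transversal
matroid, as sought in~\cite{bdm}: for each $(i,j)\in P$, take
$w_E(i,j)$ copies of the set $E-(A_{i-1}\cup B_{j-1})$.


\section{Recognizing Lattices of Cyclic Flats}\label{sec:np}


Every finite lattice is isomorphic to some $\mc{Z}(M)$
(see~\cite{bdm,sims}).  Bonin and de Mier~\cite[Problem~6.1]{bdm} asked
which lattices of sets are \emph{equal} to some $\mc{Z}(M)$.  The next
theorem shows that, unless NP equals coNP, no answer can provide a short
certificate for every lattice that fails to have this form.

We use the following axioms, due to Sims~\cite{sims} and to Bonin and
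de Mier~\cite[Theorem~3.2]{bdm}.  A family $\mc{Z}$ of subsets of a
finite set and a function $r:\mc{Z}\to\mathbb{Z}$ give the cyclic flats
of a matroid and their ranks precisely when
\begin{itemize}
\item[(Z0)] inclusion makes $\mc{Z}$ a lattice,
\item[(Z1)] $r$ is zero on the least set in $\mc{Z}$,
\item[(Z2)] $0<r(Y)-r(X)<|Y-X|$ whenever $X,Y\in\mc{Z}$ and
  $X\subsetneq Y$, and
\item[(Z3)] $r(X)+r(Y)\geq r(X\join Y)+r(X\meet Y)+|(X\cap Y)-(X\meet Y)|$
  whenever $X,Y\in\mc{Z}$.
\end{itemize}

\begin{thm}\label{thm:np}
  It is NP-complete to decide whether a given list of finite sets is the
  list of cyclic flats of a matroid.  This holds even for lists that are
  closed under intersection.
\end{thm}

\begin{proof}
  The ranks of the sets serve as a certificate, so the problem is in NP.
  We reduce from 3-SAT.  Consider a formula in which each clause has
  three occurrences of literals, no two of them complementary.  Let
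  $\mc{L}$ be the ordered set generated by the following elements and
  relations.
  \begin{itemize}
  \item For each occurrence $o$ of a literal, there are elements
    $k_o,x_o,y_o,t_o$ with $k_o<x_o<t_o$ and $k_o<y_o<t_o$.  There are
    also two new $2$-element chains above $x_o$ and two more above
    $y_o$.
  \item For each clause, with occurrences $o_1,o_2,o_3$, there are new
    elements $u$ and $v$, with $u$ below $k_{o_1}$ and $k_{o_2}$, and
    with $v$ below $u$ and $k_{o_3}$.
  \item For each pair $\{o,o'\}$ of occurrences of complementary
    literals, there is a new $18$-element chain below both $t_o$ and
    $t_{o'}$.
  \item There is one further element $g$, along with a least element
    $\hat0$ and a greatest element $\hat1$.
  \end{itemize}

  The atoms of $\mc{L}$ are $g$, the elements $v$, and the least
  elements of the $18$-element chains.  Inspecting the elements above
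  each atom shows that an incomparable pair with a common lower bound
  other than $\hat0$ is of one of the following types.
  \begin{itemize}
  \item[(a)] Both elements are above $x_o$, or both are above $y_o$.
    The meet is $x_o$ or $y_o$, respectively.
  \item[(b)] One element is $x_o$ or is in a $2$-element chain above it,
    and the other is $y_o$ or is in a $2$-element chain above it.  The
    meet is $k_o$.
  \item[(c)] For some clause, one element is at least $k_{o_1}$ and the
    other is at least $k_{o_2}$.  The meet is $u$.
  \item[(d)] For some clause, one element is at least $u$ and the other
    is at least $k_{o_3}$.  The meet is $v$.
  \item[(e)] The elements are $t_o$ and $t_{o'}$, where $o$ and $o'$ are
    complementary.  The meet is the greatest element of their
    $18$-element chain.
  \end{itemize}
  Thus all meets exist, so $\mc{L}$ is a lattice.  Each pair in this
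  list has join $\hat1$, except that $x_o\join y_o=t_o$.

  Take pairwise disjoint sets $S_z$, for $z\in\mc{L}-\{\hat0\}$, with
  $|S_g|=21$ and $|S_z|=41$ for $z\neq g$.  Let $F_z$ be the union of the
  sets $S_{z'}$ with $\hat0<z'\leq z$.  The family
  $\mc{Z}=\{F_z:z\in\mc{L}\}$ can be constructed in polynomial time, it
  is a lattice isomorphic to $\mc{L}$, and
  $F_z\cap F_{z'}=F_{z\meet z'}$.  For a function $r$ on $\mc{Z}$, set
  $c(z)=r(F_{\hat1})-r(F_z)$.  Axiom (Z3) then becomes
  \begin{equation}\label{eq:super}
    c(z)+c(z')\leq c(z\meet z')+c(z\join z').
  \end{equation}

  Assume that $r$ satisfies (Z1)--(Z3).  Then $c(\hat1)=0$, the function
  $c$ is strictly decreasing, and $c(\hat0)-c(g)\leq20$.  Applying
  inequality~(\ref{eq:super}) to $z$ and $g$ gives $c(z)\leq20$ for all
  $z\notin\{\hat0,g\}$.  Pairs of type (a) give $c(x_o)\geq4$ and
  $c(y_o)\geq4$, so the pair $\{x_o,y_o\}$ gives $c(k_o)\geq8-c(t_o)$.
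  For each clause, pairs of types (c) and (d) now give
  $$20\geq c(v)\geq c(k_{o_1})+c(k_{o_2})+c(k_{o_3})
  \geq24-c(t_{o_1})-c(t_{o_2})-c(t_{o_3}).$$
  Hence each clause has an occurrence $o$ with $c(t_o)\geq2$.  On the
  other hand, $c$ is at most $3$ on the greatest element of each
  $18$-element chain, so $c(t_o)+c(t_{o'})\leq3$ when $o$ and $o'$ are
  complementary.  Thus the literals that have an occurrence $o$ with
  $c(t_o)\geq2$ can be made true simultaneously, and the formula is
  satisfiable.

  Conversely, fix a satisfying assignment.  Let $c(t_o)$ be $2$ if the
  literal at $o$ is true and $1$ otherwise.  Reading downward, let $c$
  take the values $1,2$ on each of the added $2$-element chains and the
  values $3,4,\ldots,20$ on each $18$-element chain.  Set
  \begin{gather*}
    c(\hat1)=0,\qquad c(x_o)=c(y_o)=4,\qquad c(k_o)=8-c(t_o),\\
    c(u)=c(k_{o_1})+c(k_{o_2}),\qquad c(v)=c(g)=20,\qquad c(\hat0)=40,
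  \end{gather*}
  and let $r(F_z)=40-c(z)$.  The function $c$ is strictly decreasing, so
  (Z1) and (Z2) hold by the choice of the sizes $|S_z|$.

  Inequality~(\ref{eq:super}) is trivial for comparable pairs.  For an
  incomparable pair with meet $\hat0$, its left side is at most $40$.
  For type (a), the left side is at most $4$.  For type (b), equality
  holds for $\{x_o,y_o\}$, and otherwise the left side is at most $6$,
  which is at most $c(k_o)$.  Type (c) follows from the definition of
  $c(u)$.  For type (d), the left side is at most $7+7+6=20$ since each
  clause has a true literal.  For type (e), both sides are $3$.  Thus
  (Z3) holds, and $\mc{Z}$ is the lattice of cyclic flats of a matroid.
\end{proof}


\section{Open Problems}\label{sec:open}


By Theorem~\ref{thm:cw3}, a matroid that is not representable has cyclic
width at least four, and the V\'amos matroid has cyclic width five.  We
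have not been able to decide the one remaining case.

\begin{prob}
  Is every matroid in $\cw{4}$ representable over some field?
\end{prob}

Hypothesis~(2) of Theorem~\ref{thm:main} served only to reduce the ideal
$I_E$ to a rectangle, and we do not know whether it is needed.

\begin{prob}
  Is every matroid that is covered by a scaffold a gammoid?  In
  particular, is $M$ a gammoid whenever the closures of its circuits lie
  in three chains?
\end{prob}

By Theorem~\ref{thm:equiv}, a counterexample would not be representable
over any field, and one of the inequalities~(\ref{eq:cut}) would certify
this.

Finally, the lattices in the proof of Theorem~\ref{thm:np} have bounded
height but unbounded width.

\begin{prob}
  For fixed $k$, can the families $\mc{Z}(M)$ with $M\in\cw{k}$ be
  recognized in polynomial time?
\end{prob}

\end{document}
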